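# Canonical Seifert solids are exactly the spinal ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joseph, Meier, Miller and Zupan gave a procedure that produces a Seifert solid from a tri-plane diagram of an oriented surface in $S^4$. We determine all of its connected outputs: a connected Seifert solid arises from the procedure if and only if its exterior can be built without 3-handles. We deduce that the procedure realizes the minimal first Betti number of a Seifert solid for every orientable surface-knot. Thus genus, spinal genus and canonical genus coincide, which answers a question of those authors. For $n$-component surface-links the canonical genus exceeds the genus by at most $n-1$, and this bound is sharp for every $n$.

## 1. Introduction

A *surface-link* is a nonempty closed oriented surface $S\subset S^4$. It is a *surface-knot* if it is connected. A *Seifert solid* for $S$ is a compact, connected, oriented 3-manifold $Y\subset S^4$ with $\partial Y=S$.

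### Known results

The main theorem of Joseph, Meier, Miller and Zupan [JMMZ, Theorem 3.4] is a procedure that produces some Seifert solid from a tri-plane diagram. They call a solid *canonical* if it is isotopic to an output of this procedure. They call it *spinal* if its exterior has a handle decomposition with handles of index at most two. (They also phrase this in terms of 2-complexes. We use the handle formulation throughout.) They prove the following.

* Every orientable surface-knot bounds a solid that is both canonical and spinal. More precisely, canonical solids satisfying an additional connectivity condition are spinal [JMMZ, Theorem 4.1 and its proof].
* Some Seifert solids are not spinal [JMMZ, Theorem 4.2].

Let $g(S)$, $g_{\rm sp}(S)$ and $g_{\rm can}(S)$ be the minima of $b_1(Y)$ over all, over spinal, and over canonical Seifert solids for $S$, respectively. Question 4.3 of [JMMZ] asks whether these numbers can differ for a surface-knot. For classical knots, the gaps between genus, free genus and canonical genus can both be arbitrarily large [KK].

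Solids can also be built from broken surface diagrams. Carter and Saito gave such an algorithm [CS]. Recently Karimi, Kim, Kindred, Miller and Naylor classified the resolutions of a broken surface diagram that yield spanning solids [KKKMN]. To my knowledge, there has been no characterization of canonical solids, and no upper bound for $g_{\rm can}$ or $g_{\rm sp}$ in terms of $g$.

### New results

Say that $Y$ is in *flat position* if there is a 3-sphere $E$ splitting $S^4$ into two 4-balls $B_\pm$ such that:

* $U=Y\cap E$ is one handlebody of a Heegaard splitting of $E$;
* $Y$ is obtained from $U$ by attaching 2-handles, each lying in $B_+$ or $B_-$;
* in each of $B_\pm$, the cores of these handles form a trivial (boundary-parallel) disk system.

**Theorem A.** *For a Seifert solid $Y$ of any surface-link, the following are equivalent.*

1. *$Y$ is canonical.*
2. *$Y$ is spinal.*
3. *$Y$ can be isotoped into flat position.*

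For example, the fiber $Y$ of a fibered surface-knot is canonical, because its exterior is $Y\times I$. Connected Carter–Saito solids are spinal [JMMZ, §4], so they are canonical too.

**Theorem B.** *Let $S$ be a surface-link with $n$ components.*

1. *For every Seifert solid $Y$ of $S$ and every field $\mathbb F$, there is a canonical Seifert solid $Y'$ of $S$ with $b_1(Y';\mathbb F)\le b_1(Y;\mathbb F)+n-1$. Hence*
$$g(S)\le g_{\rm sp}(S)=g_{\rm can}(S)\le g(S)+n-1 .$$
*In particular, $g=g_{\rm sp}=g_{\rm can}$ for every surface-knot.*
2. *If $S$ is a 2-sphere and $H_1(Y;\mathbb Z)$ is torsion-free, one can arrange $H_1(Y';\mathbb Z)\cong H_1(Y;\mathbb Z)$. In particular, a 2-knot that bounds a homology ball bounds a canonical homology ball.*
3. *For every $n\ge 2$ there is a link of $n$ two-spheres with $g=0$ and $g_{\rm sp}=g_{\rm can}=n-1$.*

The tri-plane diagram in Theorem A depends on $Y$. Nonorientable spanning solids are not considered here.

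The main work is to prove that spinal solids are canonical. In §3 we fit a spinal solid to a trisection of $S^4$, which we then standardize using the Gay–Kirby uniqueness theorem. In §4 we use the standard trisection to find a flat position. In §5 we turn a flat position into a tri-plane diagram. Section 6 proves that canonical solids are spinal, and §7 proves Theorem B.

Several ingredients have precedents. The trisection in §3 is built as in [GK, Lemma 14], and 3-manifolds lying near the spine of a trisection were studied by Koenig [Ko]. The last step of §5 adapts the passage from banded diagrams to tri-plane diagrams in [MZ, A+]. Section 6 refines the proof of [JMMZ, Theorem 4.1]. Modifying a Seifert hypersurface by ambient surgery, as in §7, is classical [L].

## 2. Conventions

We work smoothly and round corners without comment. Solids are considered up to ambient isotopy. Complements of neighborhoods are taken closed.

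The *pinched product* on a manifold $M$ is $M\times[-1,1]$ with each interval $\{x\}\times[-1,1]$, $x\in\partial M$, collapsed to a point. Its *levels* $M\times\{t\}$ all have the same boundary.

We use four elementary facts.

**(F1)** By the disk theorem, an orientation-preserving diffeomorphism of $S^4$ carries each Seifert solid to an isotopic one. Likewise, any 3-sphere that splits $S^4$ into two 4-balls may be regarded as the equator.

**(F2)** The isotopy class of a solid is unchanged by adding or deleting a collar on part of its boundary, or a 3-ball attached along a disk.

**(F3)** A compact connected orientable 3-manifold is a handlebody if and only if cutting it along a given family of disjoint proper disks yields handlebodies.

**(F4)** Suppose one member of a disk system in $B^4$ is parallel into the boundary through a 3-ball that misses the other members. If the other members form a trivial system, then so does the whole system. Indeed, the first disk can be properly isotoped to a small standard disk split from the others.

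### The procedure of [JMMZ]

Let $F\subset\partial B^4$ be a possibly disconnected Seifert surface for an unlink. Moving radially inward, isotope and compress $F$ until it consists of disks and spheres. End the disks at that level, and cap the spheres with 3-balls at deeper levels. We call the resulting 3-manifold $V\subset B^4$, or any manifold isotopic to it rel $F$, a *trace* of $F$. This is the construction of [JMMZ, Proposition 3.2(1)]. The closure of $\partial V\setminus F$ is a trivial disk system.

Let $S^4=X_1\cup X_2\cup X_3$ be the genus zero trisection. Its 3-balls $H_i=X_{i-1}\cap X_i$ have common boundary $\Sigma_0$. A surface $S$ is in bridge position if each $S\cap H_i$ is a trivial tangle and each $S\cap X_i$ is a trivial disk system. Projecting the tangles to equatorial disks $\Pi_i\subset H_i$ with common boundary $e$ gives a tri-plane diagram $(\mathbb D_1,\mathbb D_2,\mathbb D_3)$.

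The procedure [JMMZ, Proposition 3.5] has three steps.

1. Arrange that the $2b$ bridge points alternate in sign along $e$. Join them in pairs by disjoint arcs $\varepsilon=\varepsilon_1\cup\dots\cup\varepsilon_b\subset e$.
2. Apply Seifert's algorithm to $\mathbb D_i\cup\varepsilon$, obtaining $F_i\subset H_i$.
3. Choose a trace $V_i\subset X_i$ of $F_i\cup\overline{F}_{i+1}$, and output $V_1\cup V_2\cup V_3$.

**Lemma 2.1.** *Let $V\subset B^4$ be a disjoint union of 3-balls. Suppose each ball either meets $\partial B^4$ in a disk, or is a 2-handle $D^2\times I$ meeting $\partial B^4$ in $\partial D^2\times I$. If the cores of the 2-handles form a trivial disk system, then $V$ is a trace of $F=V\cap\partial B^4$.*

*Proof.* The balls of the first kind shrink to collars on their disks. The cores of the other balls are parallel to disjoint disks in $\partial B^4$.

The framing given by each annulus of $F$ extends over the corresponding core, so it is the zero framing. Shrink the annuli toward their core circles and the disk components of $F$ toward generic points. The parallel disks can then be taken to be compressing disks for $F$.

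The trace of these compressions consists of collars on the disk components and thickenings of the given cores. A thickening of a disk is determined by a unit normal field. Such a field is unique up to homotopy rel boundary because $\pi_2(S^1)=0$. So this trace is isotopic to $V$. ∎

## 3. Fitting a spinal solid to a trisection

Consider a possibly unbalanced trisection $S^4=Z_1\cup Z_2\cup Z_3$. Thus the $Z_i$ are 4-dimensional 1-handlebodies, and
$$J_\alpha=Z_1\cap Z_2,\qquad J_\gamma=Z_2\cap Z_3,\qquad J_\beta=Z_3\cap Z_1$$
are handlebodies with common boundary $\Sigma$. Push $J_\alpha$ and $J_\beta$ slightly into $Z_1$, rel $\Sigma$, to obtain $J'_\alpha$ and $J'_\beta$. We call $J'_\alpha,J'_\beta$ the *inner pages* and $J_\alpha,J_\gamma,J_\beta$ the *outer pages*.

A solid $Y$ is *adapted* to the trisection if it is the union of a handlebody $U_0$ and 2-handles such that:

* $U_0$ is properly embedded in $Z_1$, and $\partial U_0=\Sigma$;
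* $U_0$ is cut into a ball by disjoint meridian disks, each having a neighborhood in $U_0$ that lies in an inner page;
* each 2-handle is a neighborhood of a proper disk in an outer page.

**Lemma 3.1.** *A spinal solid is isotopic to a solid adapted to some trisection.*

*Proof.* Write $Y$ as a handlebody $U_1$ with 2-handles attached along disjoint curves $c\subset\partial U_1$. Thicken $U_1$ to a pinched product $Z_1$. Then $\partial Z_1=U^+\cup U^-$, where $U^\pm=U_1\times\{\pm1\}$.

A neighborhood of $Y$ is obtained from $Z_1$ by attaching 4-dimensional 2-handles along $c$ with the surface framing. The exterior of $Y$ is connected, by Alexander duality. Turn its handle decomposition upside down. This gives further 2-handles, attached along a link $L'\subset\partial Z_1\setminus c$, followed by 3- and 4-handles whose union is a 1-handlebody. Put $L=c\cup L'$.

*The Heegaard surface.* Keep $c$ fixed and take a generic projection of $L$ to $\partial U_1$. We can isotope $L'$ so that $L$ lies in $\partial U_1$, except for one short bridge of $L'$ at each crossing. Each bridge lies in $U^+$ or in $U^-$. For each component of $L$, add an extra short bridge in $U^+$ which passes over that component once and is not part of $L$.

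The bridges project to disjoint arcs in $U_1$. These arcs are parallel into $\partial U_1$ through disjoint small half-disks. Let $N^\pm\subset U_1$ be a thin neighborhood of the arcs that come from $U^\pm$, and set
$$J_\alpha=\big((U_1\setminus N^+)\times\{1\}\big)\cup\big(N^-\times\{-1\}\big),$$
$$J_\beta=\big((U_1\setminus N^-)\times\{-1\}\big)\cup\big(N^+\times\{1\}\big).$$
This is a stabilization of the splitting $U^+\cup U^-$. Its Heegaard surface $\Sigma$ is $\partial U_1$ tubed along all the bridges. Push the bridges of $L'$ onto their tubes. Now $L\subset\Sigma$, and nothing has changed near $c$.

*The trisection.* The half-disks under the extra bridges give disjoint disks in $J_\alpha$, one for each component of $L$. Each meets that component once and misses the others. So $L$, pushed into $J_\alpha$, is a system of cores of $J_\alpha$.

It follows that surgery on $L$ turns $J_\alpha$ into a handlebody $J_\gamma$. Let $Z_2$ be the union of a pinched collar on $J_\alpha$ with the 2-handles. It is a 1-handlebody, since each 2-handle cancels a 1-handle. Together with the union $Z_3$ of the 3- and 4-handles, we obtain a trisection.

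For each 3-dimensional 2-handle $h$ of $Y$, we may take the corresponding 4-dimensional handle to be the one-sided thickening $h\times[0,1]$ attached on the $J_\alpha$ side of $\Sigma$. Then $h=h\times\{0\}$ is a neighborhood of a disk in $J_\gamma$.

*Moving $U_1$.* Choose a complete meridian system of $U_1$ that misses $N^\pm$ and the half-disks. Choose $f\colon U_1\to[-1,1]$ such that:

* $f=1$ near this meridian system, near $N^+$, and near the half-disks of $N^+$;
* $f=-1$ near $N^-$ and near its half-disks.

Isotope $U_1\times\{0\}$ rel boundary to the graph of $f$. The parts of the graph over $N^+$ and $N^-$ are neighborhoods of disks in $J_\beta$ and $J_\alpha$, respectively. Regard them as 2-handles of $Y$.

The rest of the graph is a handlebody with boundary $\Sigma$. The half-disks and the chosen meridians form a complete meridian system for it, and their neighborhoods lie in $J_\alpha$ or $J_\beta$. Push this handlebody into $Z_1$, rel $\Sigma$, by the push that carries $J_\alpha,J_\beta$ to $J'_\alpha,J'_\beta$. The result is the required $U_0$. ∎

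We next describe the three genus one trisections of $S^4$. Take a genus one Heegaard splitting of the equator. Thicken its two solid tori to pinched products that meet only along the torus. The three handlebodies of the trisection are two interior levels of one product and one interior level of the other. The three trisections differ in their labeling.

The inner pages may also be taken to be levels. Say that two levels have *opposite type* if they belong to different products. The union of two such levels is an equator of $S^4$. Note that **at least one inner page has type opposite to $J_\gamma$**.

Stabilization is connected sum with one of these three trisections [MSZ]. Every trisection can be stabilized to a balanced one, and any two balanced trisections of a closed oriented 4-manifold become isotopic after stabilization [GK, Theorem 11]. Hence every trisection of $S^4$ stabilizes to a connected sum of genus one trisections of $S^4$. We call such a sum *standard*.

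**Lemma 3.2.** *A spinal solid is isotopic to a solid adapted to a standard trisection.*

*Proof.* It suffices to show that adaptedness survives stabilization. In a genus one trisection of $S^4$, take an inner page of type opposite to $J_\gamma$, and attach to it a neighborhood of a meridian disk of $J_\gamma$. This is an adapted 3-ball.

Form the connected sum with this pair, at points of the central surfaces away from all the specified disks and handles. The resulting solid is adapted to the stabilized trisection. It is the boundary connected sum of $Y$ with a 3-ball, so it is isotopic to $Y$ by (F1) and (F2). ∎

## 4. From a standard trisection to flat position

**Proposition 4.1.** *A solid adapted to a standard trisection can be isotoped into flat position.*

*Proof.* View the trisection as a chain of genus one summands joined by necks $S^3\times[0,1]$, with neck coordinate $s$. In a neck, $\Sigma$ is $O\times[0,1]$ for an unknot $O$. Each page there is the product of $[0,1]$ with a disk of the standard open book with binding $O$.

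Choose a tubular neighborhood $N=\Sigma\times D^2$ with angular coordinate $\theta$. We arrange that the levels in the summands and the open book disks in the necks have constant angle, and that
$$J_\beta,\ J_\gamma,\ J_\alpha,\ J'_\alpha,\ J'_\beta\quad\text{have angles}\quad -\tfrac\pi4,\ 0,\ \tfrac\pi4,\ \tfrac{3\pi}4,\ \tfrac{5\pi}4 .$$
Call $(-\frac\pi2,\frac\pi2)$ the *outer range* and $(\frac\pi2,\frac{3\pi}2)$ the *inner range*. Outside $N$, a neck is $D\times S^1\times[0,1]$ with $D$ a disk, and the page of angle $\theta_j$ is $D\times\{\theta_j\}\times[0,1]$.

**Step 1: a simpler description of $Y$.** Straighten $U_0$ near $\Sigma$, so that it meets each $\{x\}\times D^2$ in a radius whose angle $\theta_{\rm in}(x)$ lies in the inner range.

The attaching annuli of the 2-handles are disjoint. So there is a function $\theta_{\rm out}$ from $\Sigma$ to the outer range which, on each annulus, equals the angle of the page containing that handle. Add to $Y$ the collar formed by the radii of angle $\theta_{\rm out}(x)$.

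Removing $N$ and the neighborhoods of the meridian disks from $U_0$ leaves a 3-ball. Delete this ball from $Y$, together with the radii over a small disk in $\Sigma$ that avoids all these neighborhoods and annuli. By (F2), these changes preserve the isotopy class of $Y$.

Write $\Sigma^\circ$ for $\Sigma$ minus the small disk. Now:

* $Y\cap N$ consists of two radii over each $x\in\Sigma^\circ$, with angles $\theta_{\rm in}(x)$ and $\theta_{\rm out}(x)$;
* $Y\setminus N$ consists of neighborhoods of disjoint proper disks in the five truncated pages.

Call these disks the *cells*. Make them transverse to the cross-sectional disks of the necks. Since the pages are irreducible, innermost disk isotopies remove all circles of intersection. After shortening the necks, the cells meet each $D\times\{\theta_j\}\times[0,1]$ in $(\text{arcs})\times[0,1]$, and their neighborhoods are products there too. We keep the puncture of $\Sigma^\circ$ outside the necks.

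**Step 2: the equator.** In each summand choose a level $K_{\rm out}$ close to $J_\gamma$, and a level $K_{\rm in}$ of opposite type close to an inner page. Choose neither to be a page.

Their union is an equator of the summand. Each page lies in one hemisphere, and is parallel there to $K_{\rm in}$ or $K_{\rm out}$ through a union of levels. Outside $N$, the regions of parallelism in a given hemisphere are nested or disjoint.

In each neck choose piecewise linear functions $\psi(s)$ and $\varphi(s)$, with values in the outer and inner range respectively, such that:

1. near $s=0$ and $s=1$, they equal the angles of $K_{\rm out}$ and $K_{\rm in}$ in the adjacent summand;
2. the preimage of each page angle is a finite union of nondegenerate closed intervals, which we call *pauses*;
3. at some $s_+$, the interval $[\psi(s_+),\varphi(s_+)]$ contains no page angle;
4. at some $s_-$, the interval $(\psi(s_-),\varphi(s_-))$ contains all five page angles.

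Let $E$ consist of $K_{\rm in}\cup K_{\rm out}$ in the summands, and of the two open book disks of angles $\psi(s),\varphi(s)$ in each slice $S^3\times\{s\}$ of a neck.

The two angles never coincide. Hence $E$ is a connected sum of equators, and it splits $S^4$ into 4-balls $B_\pm$. We let $B_+$ be the side $\psi\le\theta\le\varphi$. The surface $\Sigma$ is a Heegaard surface of $E$. The sets $M_\pm=B_\pm\setminus N$ are also 4-balls, because $B_\pm\cap N$ is a collar on part of $\partial B_\pm$.

The cells meet $E$ exactly in strips of the form $(\text{arc})\times(\text{pause})$. Removing these strips cuts the cells into disks, which we call *polygons*. Each polygon is properly embedded in $M_+$ or $M_-$.

**Step 3: the polygons form trivial systems.** We treat $M_+$. The argument for $M_-$ is the same, with $s_-$ in place of $s_+$.

In a neck, $M_+$ is $D\times\Omega$, where
$$\Omega=\{(\theta,s):\psi(s)\le\theta\le\varphi(s)\}.$$
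The pages determine disjoint proper arcs of constant $\theta$ in the disk $\Omega$. None of these arcs meets $s=s_+$.

Suppose such an arc $\omega$ has no endpoint on $s=0$ or $s=1$. Then both of its endpoints lie on the graph of $\psi$, or both lie on the graph of $\varphi$. So $\omega$ cuts off a subdisk $\delta\subset\Omega$ that contains only arcs of the same kind. Take $\omega$ outermost. Each polygon in $D\times\omega$ has the form $a\times\omega$ for an arc $a\subset D$. It is boundary-parallel through $a\times\delta$, which misses the other polygons. By (F4) we may discard it. Repeating this, we discard the polygons over all such arcs.

Now cut $M_+$ along the 3-ball $s=s_+$ in each neck. These balls miss the polygons. They express $M_+$ as a boundary connected sum of 4-balls, one for each summand. It suffices to prove triviality in each of these.

In each half of a cut region $\Omega$, every remaining arc has exactly one endpoint on the side adjacent to the summand. The half-region with its arcs is therefore a product on that side. So the corresponding half-neck is a collar in which the polygons are products, and we may delete it.

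What remains is a hemisphere of a genus one summand, with $N$ and the connected sum balls removed. By Step 2, its pages are boundary-parallel through nested or disjoint product regions. A polygon $p$ in an outermost page is boundary-parallel through $p\times I$, which misses the other polygons. Applying (F4) one page at a time proves triviality.

**Step 4: rotating into $E$.** Regard $\psi$ and $\varphi$ as functions on $\Sigma$, constant on each summand. Rotate the two radii of $Y$ over $x$ from the angles $\theta_{\rm out}(x),\theta_{\rm in}(x)$ to the angles $\psi(x),\varphi(x)$, linearly within their ranges. Damp this rotation out over a collar outside $N$. This is an isotopy of $Y$, because over each $x$ there is at most one sheet in each range.

A point of that collar, not in $N$, which lay in an outer page of angle $\theta_j$ ends at an angle
$$(1-\rho)\theta_j+\rho\,\psi(x),\qquad 0\le\rho<1.$$
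The same holds for inner pages, with $\varphi$ in place of $\psi$. So each point of $Y$ outside $N$ lies in $E$, $\operatorname{int}B_+$ or $\operatorname{int}B_-$ exactly as it did before.

The polygons change by a proper isotopy in $M_\pm$, and their boundaries now lie in $E$. By Step 3 they form trivial systems in $B_\pm$. The solid $Y$ is obtained from $U=Y\cap E$ by attaching 2-handles with these cores.

Finally, $U$ is the handlebody $\Sigma^\circ\times I$ with one 1-handle for each strip. The cores of these 1-handles are disjoint proper arcs lying in disjoint proper disks of the two handlebodies of $(E,\Sigma)$. Drilling such arcs out of a handlebody leaves a handlebody. This follows from (F3), by cutting along the pieces into which the arcs divide the disks. The complement $E\setminus U$ consists of these two drilled handlebodies joined by a 1-handle through the puncture. So it is a handlebody, and $Y$ is in flat position. ∎

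## 5. From flat position to a tri-plane diagram

**Proposition 5.1.** *A solid in flat position is canonical.*

*Proof.* By Waldhausen's theorem that Heegaard splittings of $S^3$ are standard [W], we may take $U\subset\mathbb R^2\times\mathbb R\subset E$ to be the pinched product on a connected planar surface $P\subset\mathbb R^2$. Then $\partial U$ consists of a top copy and a bottom copy of $P$.

Let $A_\pm\subset\partial U$ be the attaching annuli of the handles in $B_\pm$, and let $\lambda_\pm$ be their cores. We call these the upper and lower handles.

To *drill* at $p\in\operatorname{int}P$ is to remove from $U$ the *plug* $d\times I$ lying over a small disk $d$ around $p$. We regard the result as the pinched product on $P\setminus d$.

**Step 1: dual disks.** After an isotopy of the attaching curves, each component of $\lambda_-$ has an arc in the top face. Choose a short arc $\sigma\subset P$ whose top copy crosses that component once, and whose two copies otherwise miss $\lambda_+\cup\lambda_-$.

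Drill at both ends of $\sigma$, and push the two plugs slightly into $B_+$ as new upper handles. By (F4), $Y$ is still in flat position. The vertical disk over $\sigma$ is now properly embedded in $U$.

We may therefore assume that there are disjoint vertical disks in $U$, one for each component of $\lambda_-$, each meeting that component once and missing the rest of $\lambda_-$.

**Step 2: a surface with a planar spine.** Choose a small disk in each component of $\partial U\setminus(A_+\cup A_-)$, away from the dual disks. Let $Q$ be the union of these small disks with $A_-$, and put $G=\partial U\setminus\operatorname{int}Q$.

Each component of $G\setminus A_+$ has a boundary circle that is not on $A_+$. Hence $G$ is obtained from $A_+$ by adding 0-handles and 1-handles. So $G$ is a regular neighborhood of a graph $\Lambda\supset\lambda_+$, which we take to have no isolated vertices.

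Perturb $\Lambda$ so that its projection to $P$ is injective except for finitely many transverse double points. Each double point is between a top edge and a bottom edge, and we keep these points off the arcs $\sigma$. Drill at every double point to obtain a handlebody $\widetilde U$, and put
$$\widetilde G=\partial\widetilde U\setminus\operatorname{int}Q .$$
Thus $\widetilde G$ is $G$ with a vertical tube added at each double point.

On each edge of $\Lambda$ not contained in $\lambda_+$, choose a *cutting arc* across $G$, away from the tubes. Let $G^c$ and $\widetilde G^c$ be the results of removing thin neighborhoods of the cutting arcs from $G$ and $\widetilde G$. Then $G^c$ consists of disks and of annular neighborhoods of $\lambda_+$.

We record two properties.

**(i)** *$\widetilde U$ is obtained from $Q\times I$ by attaching 1-handles away from $Q=Q\times\{0\}$.*

The dual disks survive in $\widetilde U$. A neighborhood of an annulus of $A_-$ together with its dual disk is a product on that annulus, and its frontier is a disk. A neighborhood of a disk component of $Q$ has the same two properties. By (F3), the rest of $\widetilde U$ is a handlebody. Absorbing its 0-handle into one of the products gives (i).

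**(ii)** *After an isotopy of $E$, the surface $\widetilde G$ is a checkerboard surface of a link diagram. All shaded regions are disks, and the cutting arcs lie in shaded regions.*

A spine of $\widetilde G$ is obtained from $\Lambda$ by replacing each double point with the circle $\partial d$, to which the four half-edges are attached. This spine projects injectively to the plane, so a vertical isotopy moves it into the plane.

Shrink $\widetilde G$ toward this spine. Near the old vertices the surface projects injectively, and we make it horizontal. Each new vertex is trivalent, and a local rotation about $\partial d$ makes the surface horizontal there too. Each edge now carries a band with an integer number of half twists. Insert cancelling pairs of half twists so that every band has at least one. This proves (ii).

**Step 3: a movie for $Y$.** Let $t$ be a collar coordinate for $E$ in which $B_+$ is the side $t\ge0$. We may assume that the upper handles begin with $A_+\times[0,5]$. By (F2), we may enlarge this part of $Y$ to
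$$(G\times[0,2])\cup(G^c\times[2,5]).$$

For each plug $d\times I$ of Step 2, the solid meets the 4-ball $d\times I\times[0,4]$ in the 3-ball
$$(d\times I\times\{0\})\cup(d\times\partial I\times[0,4]),$$
which lies in the boundary of the 4-ball. Isotope $Y$ across the 4-ball to the complementary 3-ball in its boundary. This raises the plug to level $4$. Now $Y$ has the following description.

| Level | Part of $Y$ |
|---|---|
| $t<0$ | lower handles |
| $t=0$ | $\widetilde U$ |
| $0<t\le2$ | $\widetilde G$ |
| $2<t<4$ | $\widetilde G^c$ |
| $t=4$ | $\widetilde G^c$ together with the plugs |
| $4<t\le5$ | $G^c$ |
| $t>5$ | upper handles |

The part $Y\cap\{t\le1\}$ is a trace of $\widetilde G$. To see this, use (i) to tilt $\widetilde U$ so that, as $t$ decreases, $\widetilde G$ is compressed along the cocores of the 1-handles and then isotoped to $Q$. Lemma 2.1 applies to the remaining part, which consists of the lower handles and collars on the disks of $Q$.

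The part $Y\cap\{t\ge3\}$ is a trace of $\widetilde G^c$. Here the plugs compress the tubes, and Lemma 2.1 applies to the remaining part.

**Step 4: the bridge trisection.** Apply the isotopy of (ii) in all levels. In the projection sphere, choose a small disk around each crossing and around each cutting arc. Join these disks in a tree pattern by thin strips, attached in unshaded regions and transverse to the diagram. Their union is a disk $\Delta$.

Let $B\subset E$ be the 3-ball lying over $\Delta$. Put $e=\partial\Delta$ and $\varepsilon=\widetilde G\cap\partial B$. Then $\varepsilon$ is a union of arcs of $e$.

Every component of $\partial\widetilde G$ passes through a crossing. So the diagram outside $\Delta$ consists of arcs without crossings.

Inside $B$, the surface $\widetilde G$ is a split union of rectangles. Each rectangle is flat or has one half twist, and meets $\partial B$ in two opposite sides. Passing to $\widetilde G^c$ cuts some of the flat rectangles into two half-disks.

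It follows that the three tangles
$$\partial\widetilde G\setminus B,\qquad \partial\widetilde G\cap B,\qquad \partial\widetilde G^c\cap B$$
are trivial.

Define a genus zero trisection by $X_1=\{t\le1\}$, $X_2=B\times[1,3]$, and $X_3=$ the closure of the complement. Up to collars, $Y$ meets its three 3-balls in
$$F_1=\widetilde G\setminus B,\qquad F_2=\widetilde G\cap B,\qquad F_3=\widetilde G^c\cap B .$$

Each $Y\cap X_i$ is a trace. For $X_1$ this is Step 3. For $X_3$ it also follows from Step 3, since $Y$ is a product in $(E\setminus B)\times[1,3]$. In $X_2$, an uncut rectangle contributes a thickening of a disk $(\text{unknotted arc})\times[1,3]$, and these disks form a trivial system. A cut rectangle contributes a 3-ball meeting $\partial X_2$ in a disk. So Lemma 2.1 applies in $X_2$. In particular, $\partial Y$ is in bridge position.

Let $(\mathbb D_1,\mathbb D_2,\mathbb D_3)$ be the resulting tri-plane diagram. Each $F_i$ is an oriented checkerboard surface of $\mathbb D_i\cup\varepsilon$ whose shaded regions are disks. Its orientation orients the boundary of each shaded region coherently. These boundaries are therefore exactly the Seifert circles, and $F_i$ is the output of Seifert's algorithm.

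It remains to make the bridge points alternate in sign. The two ends of each arc of $\varepsilon$ have opposite signs. Where necessary, interchange them by a half twist of the bridge sphere (a mutual braid transposition). In each $F_i$ this inserts a half-twisted band next to that arc, which preserves the description above. Hence $Y$ is canonical. ∎

## 6. Canonical solids are spinal

We now remove the connectivity condition from the argument of [JMMZ, Theorem 4.1].

**Proposition 6.1.** *Every canonical Seifert solid is spinal.*

*Proof.* Use the notation of §2. We show that $S^4$ is obtained from a neighborhood $\nu(Y)$ by attaching handles of index at least two. View $H_i$ as the suspension of $\Pi_i$, with upper pole $\infty\in\Sigma_0$.

For each connected component of the diagram $\mathbb D_i\cup\varepsilon$, let $R\subset\Pi_i$ be the disk formed by a thin neighborhood of that component together with all the regions it encloses. Every component touches $e$, so these disks are disjoint. We may choose the neighborhood of the corresponding component of $F_i$ so that it projects into $R$ and contains $\partial R$.

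We first check that $H_i\setminus\nu(F_i)$ is a handlebody. Vertical disks separate the different disks $R$, so by (F3) we may assume there is only one. Then cutting $H_i\setminus\nu(F_i)$ along the components of $\Pi_i\setminus R$ gives the same manifold as cutting $S^3\setminus\nu(F_i)$ along the outer region of the diagram. The exterior in $S^3$ of a connected surface produced by Seifert's algorithm is a handlebody. So the claim follows from (F3).

Let $\mu_j\subset\Sigma_0$ be the suspension arc from $\infty$ to the midpoint of $\varepsilon_j$. Suppose $\varepsilon_j$ and $\varepsilon_k$ are distinct and consecutive along some $\partial R$. Cone the part of $\partial R$ between their midpoints to $\infty$, and push the interior of the cone off $\Sigma_0$. This gives a disk in $H_i\setminus\nu(F_i)$ whose boundary consists of $\mu_j$, $\mu_k$ and an arc on $\partial\nu(F_i)$. All these disks have disjoint interiors.

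Regard the disks as the edges of a graph with vertices $\varepsilon_1,\dots,\varepsilon_b$. Compressions never join components, so each component of $V_i$ meets $\partial X_i$ in a connected surface. Since $Y$ is connected, the graph is connected. Choose a spanning tree.

Attach to $\nu(Y)$ a 0-handle at $\infty$, the $b$ one-handles with cores $\mu_j$, and the $b-1$ two-handles whose cores are the disks of the tree. These handles all cancel. The 0-handle cancels the 1-handle on $\mu_1$. Moving outward in the tree from $\varepsilon_1$, each 2-handle then cancels one further 1-handle. So the result is again a regular neighborhood of $Y$.

The rest of $S^4$ is added in three stages.

* What remains of $\Sigma_0$ is a disk. It contributes a 2-handle.
* What remains of each $H_i$ is a union of handlebodies, by (F3). Relative to their boundaries these consist of 2-cells and 3-cells, so they contribute 2- and 3-handles.
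* What remains of each $X_i$ is a copy of $X_i\setminus\nu(V_i)$. This has a handle decomposition with indices at most two [JMMZ, proof of Theorem 4.1]. Indeed, reading outward from a central 0-handle, each capping ball gives a 0-handle and each compression gives a 1-handle. Turned upside down, these handles have index at least two. ∎

*Proof of Theorem A.* Proposition 6.1 gives (1)⇒(2). Lemma 3.2 and Proposition 4.1 give (2)⇒(3). Proposition 5.1 gives (3)⇒(1). ∎

## 7. Proof of Theorem B

By Theorem A, it suffices to work with spinal solids.

### Part (1)

The exterior of $S$ is the union of $Y\times I$ with the exterior $W$ of $Y$. Regard $W$ as a cobordism rel boundary from one copy $Y_+$ of $Y$ to another copy $Y_-$. Since $W$ is connected, it has a handle decomposition relative to $Y_+$ with only 1-, 2- and 3-handles.

Let $Y_1$ be the level after the 1-handles, and let $\ell_1,\dots,\ell_r\subset Y_1$ be the attaching circles of the 2-handles. Choose any subset of the 2-handles, and let $Y'$ be the level after attaching just those. It is connected, and after adding a boundary collar it is a Seifert solid for $S$.

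*Every such $Y'$ is spinal.* Its exterior is obtained by cutting the exterior of $S$ along $Y'$. This is $Y\times I$ with handles attached on both sides. On one side are the 1-handles and the chosen 2-handles. On the other side are the 3-handles and the remaining 2-handles, turned upside down. All these handles have index one or two. Since $\partial Y\neq\emptyset$, the product $Y\times I$ also has a decomposition with indices at most two.

We now choose the subset. Use coefficients in $\mathbb F$, and let $h$ be the sum of the genera of the components of $S$. When $M$ is $W$ or one of these levels, put
$$\overline H(M)=H_1(M)/\operatorname{im}H_1(S).$$
If $M$ is a Seifert solid, duality shows that $\operatorname{im}H_1(S)$ has dimension $h$. So $b_1(M)=h+\dim\overline H(M)$.

We have $\overline H(W)=\overline H(Y_1)/\langle\ell_1,\dots,\ell_r\rangle$. Renumber so that $\ell_1,\dots,\ell_p$ is a basis for the span of the $\ell_j$ in $\overline H(Y_1)$. Use these $p$ handles to define $Y'$.

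Let $C$ be the exterior of $\ell_1\cup\dots\cup\ell_p$ in $Y_1$. The space $\overline H(Y_1)$ injects into $H_1(Y_1,\partial Y_1)$, which is dual to $H_2(Y_1)$ under the intersection pairing. Hence the map
$$H_2(Y_1)\longrightarrow H_2(Y_1,C)\cong\mathbb F^p,$$
given by intersection with $\ell_1,\dots,\ell_p$, is onto. Since $H_1(Y_1,C)=0$, the map $H_1(C)\to H_1(Y_1)$ is an isomorphism. It sends the surgery slopes to the classes $\ell_j$. Therefore
$$H_1(Y')\cong H_1(Y_1)/\langle\ell_1,\dots,\ell_p\rangle,\qquad \overline H(Y')\cong\overline H(W). \tag{$*$}$$

Alexander duality gives $b_1(W)=b_2(Y)$. Also
$$1-b_1(Y)+b_2(Y)=\chi(Y)=\tfrac12\chi(S)=n-h.$$
Combining these,
$$b_1(Y')=h+\dim\overline H(W)\le h+b_2(Y)=b_1(Y)+n-1 .$$
This proves (1).

### Part (2)

Use integer coefficients, and suppose $S$ is a sphere and $H_1(Y)\cong\mathbb Z^k$. Then
$$H_1(W)\cong H^2(Y)\cong H_1(Y,\partial Y)\cong\mathbb Z^k.$$
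The group $H_1(Y_1)$ is also free, because $Y_1$ is a connected sum of $Y$ with copies of $S^1\times S^2$.

So the kernel of the surjection $H_1(Y_1)\to H_1(W)$ is a direct summand, and it is generated by the $\ell_j$. After handle slides, we may assume that $\ell_1,\dots,\ell_p$ is a basis of this summand. Then $H_2(Y_1)\to\mathbb Z^p$ is onto, and the proof of $(*)$ works over $\mathbb Z$. It gives $H_1(Y')\cong H_1(W)\cong\mathbb Z^k$.

### Part (3)

Let $K$ be the spin of the connected sum of $2n$ trefoils. Its group $\pi$ is the group of that classical knot. We need two properties of $\pi$.

* Every nontrivial finitely generated subgroup of $\pi$ surjects onto $\mathbb Z$. This is the local indicability of classical knot groups [HS].
* $\pi$ needs at least $2n+1$ generators. Indeed, the knot has $3^{2n+1}$ Fox 3-colorings. These are the lifts to the symmetric group $\mathfrak S_3$ of the surjection $\pi\to\mathbb Z/2$, and a group with $m$ generators has at most $3^m$ such lifts.

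Thicken $K$ along a normal vector field to $K\times I$. Let $Y$ be a boundary connected sum of $n-1$ split copies of $K\times I$, and put $S=\partial Y$. Then $Y$ is a 3-sphere with $n$ balls removed. So $S$ is a link of $n$ two-spheres with $g(S)=0$.

The exterior of $Y$ has fundamental group $\pi*\dots*\pi$, with $n-1$ factors. Since $Y$ is simply connected, the link group is
$$\Gamma=\pi_1(S^4\setminus S)\cong\underbrace{\pi*\dots*\pi}_{n-1}*\,\mathbb Z .$$

Suppose that $S$ has a spinal Seifert solid $Y'$ with $b_1(Y')\le n-2$. Let $W'$ be its exterior, and let $A\le\Gamma$ be the image of $\pi_1(Y'_+)$. Then $A$ is finitely generated and $b_1(A)\le n-2$.

Since $W'$ is built from its boundary with handles of index at least two, $\pi_1(\partial W')\to\pi_1(W')$ is onto. The manifold $\partial W'$ consists of $Y'_+$ and $Y'_-$ glued along $n$ spheres. So $\pi_1(W')$ is generated by the images of $\pi_1(Y'_\pm)$ and $n-1$ further elements.

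The group $\Gamma$ is generated by the image of $\pi_1(W')$ and a meridian, and this meridian conjugates the image of $\pi_1(Y'_+)$ to that of $\pi_1(Y'_-)$. Hence $\Gamma$ is generated by $A$ and $n$ further elements.

By the Kurosh subgroup theorem,
$$A=\Phi*A_1*\dots*A_q,$$
where $\Phi$ is free and each $A_j$ is a nontrivial subgroup of a conjugate of one of the factors $\pi$. Each $A_j$ is finitely generated, so $b_1(A_j)\ge1$. Thus $\operatorname{rank}\Phi+q\le n-2$.

In particular, one of the $n-1$ factors $\pi$ contains no conjugate of any $A_j$. The retraction of $\Gamma$ onto that factor kills every $A_j$. So $\pi$ is generated by at most $\operatorname{rank}\Phi+n\le2n-2$ elements, which is a contradiction.

Hence $g_{\rm sp}(S)\ge n-1$, and part (1) gives $g_{\rm sp}(S)=g_{\rm can}(S)=n-1$. ∎
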